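\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dom}{dom}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\MA}{\mathrm{MA}}

\title[Complemented subspaces]{The spherical completion and the non-archimedean complemented subspace problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Banach spaces over a densely valued non-archimedean field in which every closed subspace is complemented. Spaces of countable type have this property, and it has been an open problem whether there are others. We prove that over $\mathbb{C}_p$, and over every separable densely valued field, the problem is independent of ZFC. Under Martin's axiom and the negation of the continuum hypothesis, over any densely valued field, the spaces in question are exactly those generated by fewer than continuum many vectors. In a second model, over separable fields, they are exactly the spaces of countable type. For the second model, we embed quotient spaces into spherical completions and study the position of their finite-dimensional subspaces.
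\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
The subject of this paper is the class of non-archimedean Banach spaces all of whose closed subspaces are complemented. Over $\mathbb{R}$ or $\mathbb{C}$, such a space is isomorphic to a Hilbert space by the theorem of Lindenstrauss and Tzafriri \cite{lt}. Over a discretely valued field, every Banach space belongs to the class. Over a densely valued field, the spaces of countable type belong to it, while $\ell^{\infty}$, and therefore $c_0(I)$ for large $I$, do not (see \cite{van, pgs}). Whether the class contains anything besides the spaces of countable type has remained open (Problem \ref{prob1}).

We show that, for every separable densely valued field, this cannot be decided in ZFC (Theorem \ref{main}). The field $\mathbb{C}_p$ is of this kind. The consistency of a counterexample is proved for all densely valued fields. The consistency of the positive answer is proved only for separable ones.

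Our starting point is the method of Ishizuka \cite{ish}. There, a finite-dimensional normed space is placed inside the spherical completion of the span of a maximal orthogonal subset, and it is analyzed through orthogonality in quotient spaces. We apply this method to the quotients of a space which is not of countable type. In section \ref{comp}, we construct, inside the spherical completion of $c_0$, a space with few generators in which $c_0$ is not complemented. This bounds the size of orthogonal sets in the quotients of every space in our class. It follows in ZFC that such a space is generated by at most continuum many vectors (Theorem \ref{bound}).

In section \ref{base}, we prove that Martin's axiom gives a $t$-orthogonal base to every Banach space with fewer than continuum many generators (Theorem \ref{free}). If the continuum hypothesis fails, this determines our class completely (Theorem \ref{machar}), and $c_0(\omega_1)$ is a counterexample. The use of finite approximations here is modeled on Shelah's solution of the Whitehead problem \cite{she}. Analogues of freeness questions for abelian groups have also been studied by Mihara \cite{mih}, for orthonormal bases and at large cardinals.

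Sections \ref{fin}, \ref{unc} and \ref{ind} give the opposite model. The key step is Theorem \ref{position}. When the quotients lie in spherical completions of spaces of countable type, finite-dimensional subspaces have only countably many isometric positions over a given subspace of countable type. As a consequence, a copy of $c_0(\omega_1)$ can be forced into the space while the ground model reals stay non-meagre. Forcing of this kind is known for biorthogonal systems in real Banach spaces \cite{tod}, and the preservation argument that we use is due to Judah and Shelah \cite{js}. Section \ref{appe} collects the results in a table.

\subsection{Preliminaries}
Throughout, $K$ is a field which is complete with respect to a non-trivial non-archimedean valuation $|\cdot|$. We call $K$ \emph{densely valued} if $|K^{\times}|$ is dense in $(0,\infty)$, and \emph{separable} if it is separable as a metric space. All norms and seminorms are real-valued and non-archimedean. ``Isomorphic'' means linearly homeomorphic.

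Let $E$ be a normed space over $K$. For $X \subseteq E$, we write $[X]$ for the linear span of $X$, and $d(v,X)$ for the distance from $v$ to $X$. The closed ball of radius $r$ about $v$ is $B(v,r)$. We write $\Dim E$ for the least cardinality of a set with dense span, and $E$ is \emph{of countable type} if $\Dim E \le \aleph_0$. For $0 < t \le 1$, a set $X \subseteq E \setminus \{0\}$ is \emph{$t$-orthogonal} if
\[
  \|\lambda_1 x_1 + \cdots + \lambda_n x_n\| \ge t \max_i \|\lambda_i x_i\|
\]
for all distinct $x_1, \dots, x_n \in X$ and all $\lambda_i \in K$. It is \emph{orthogonal} if $t=1$, and it is a \emph{$t$-orthogonal base} if in addition its span is dense. In a Banach space, the closed span of a $t$-orthogonal set $X$ is isomorphic to $c_0(X)$.

\begin{thm}[see {\cite[Chapter 3]{van}, \cite[Chapters 2 and 4]{pgs}}] \label{count}
  Let $E$ be a normed space of countable type and $0<t<1$. \\
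  $(1)$ $E$ has a countable $t$-orthogonal base. \\
  $(2)$ Every bounded functional $f$ on a subspace of $E$ has an extension to $E$ of norm at most $t^{-1}\|f\|$.
\end{thm}

\begin{lem} \label{quot}
  If $\kappa$ is infinite and $E$ is a Banach space with $\Dim E \le \kappa$, then $E$ is isomorphic to a quotient of $c_0(\kappa)$.
\end{lem}
\begin{proof}
  Let $X$ have dense span and $\# X \le \kappa$. Fix $\varpi \in K$ with $0<|\varpi|<1$. For each finite subset of $X$, choose a $\frac12$-orthogonal base of its span with norms in $[|\varpi|,1]$. These vectors define a bounded operator $c_0(\kappa) \to E$ under which each $v \in [X]$ has a preimage of norm at most $2\|v\|/|\varpi|$. Every element of $E$ is the sum of a series with terms in $[X]$, so the operator is surjective.
\end{proof}

A space $E$ is an \emph{immediate extension} of a subspace $D$ if $d(v,D)<\|v\|$ for all $v \neq 0$. Every Banach space $D$ has a \emph{spherical completion} $D^{\lor}$. This is an immediate extension of $D$ in which every decreasing sequence of closed balls has a common point, and every immediate extension of $D$ embeds isometrically in it \cite[Chapter 4]{van}. The next lemma is the form of \cite[Theorem 1.4]{ish} that we need. It says that $E/D$ embeds in $(D_1/D)^{\lor}$.

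\begin{lem} \label{imm}
  Let $D$ be a closed subspace of a Banach space $E$. Let $X \subseteq E$ be a set of representatives for a maximal orthogonal subset of $E/D$, and let $D_1$ be the closure of $D+[X]$. Then
  \[
    d(v,D_1) < d(v,D) \quad \text{for all } v \in E \setminus D.
  \]
\end{lem}
\begin{proof}
  Let $\pi : E \to E/D$ be the quotient map. We have $d(v,D_1) = d(\pi(v), [\pi(X)])$. If this were equal to $\|\pi(v)\|$, then $\pi(X) \cup \{\pi(v)\}$ would be a larger orthogonal set.
\end{proof}

We identify an ordinal with the set of its predecessors. Given vectors $(x_\alpha)_{\alpha<\mu}$ and a set $F \subseteq \mu$, we put
\[
  V_F := [\{x_\beta : \beta \in F\}], \qquad \|v\|_\alpha := d(v,V_\alpha).
\]
The family is \emph{triangular} if $\|x_\alpha\|_\alpha>0$ for every $\alpha$. In that case, $\|v\|_\alpha>0$ for every $v \in V_\mu \setminus V_\alpha$, as one sees by looking at the largest index occurring in $v$.

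For set theory, we refer to \cite{kun}. We write $\cc = 2^{\aleph_0}$. The axiom $\MA(\kappa)$ says that, for every ccc poset and every family of $\kappa$ dense subsets, some filter meets all of them. Martin's axiom $\MA$ says that $\MA(\kappa)$ holds for all $\kappa<\cc$. It implies that $\cc$ is regular, and it is consistent with $\cc>\aleph_1$ \cite{st}. All consistency statements are relative to the consistency of ZFC.

We call a set $U \subseteq \omega^{<\omega}$ \emph{cofinal} if every finite sequence has an extension in $U$. A function $g \in \omega^\omega$ \emph{meets} $U$ if some initial segment $g|n$ lies in $U$. Thus, $G \subseteq \omega^\omega$ is non-meagre if and only if, for any countably many cofinal sets, some $g \in G$ meets all of them.

\section{Complemented subspaces} \label{comp}

\begin{dfn}
  A Banach space $E$ satisfies $(\mathrm{C})$ if every closed subspace of $E$ is the range of a bounded projection.
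\end{dfn}

Every space of countable type satisfies (C); see the proof of Corollary \ref{proj}. To our knowledge, the following question goes back to van Rooij's book \cite{van}.

\begin{prob} \label{prob1}
  Let $K$ be densely valued. Is every Banach space over $K$ satisfying (C) of countable type?
\end{prob}

\begin{lem} \label{her}
  The condition $(\mathrm{C})$ passes to isomorphic spaces, closed subspaces and quotients.
\end{lem}
\begin{proof}
  The first two assertions are immediate. If $E$ satisfies (C), then $E/D$ is isomorphic to a closed complement of $D$.
\end{proof}

In the rest of this section, $K$ is \textbf{densely valued}.

\begin{lem} \label{rich}
  A Banach space $E$ of countable type has a countable subset $W$ with the following property. For every non-zero bounded functional $f$ on $E$ and all $0<r<r'$, there is $w \in W$ with $\|w\| \le r'$ and $|f(w)|>r\|f\|$.
\end{lem}
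\begin{proof}
  For each rational $t \in (0,1)$, choose a countable $t$-orthogonal base $X_t$. Choose a countable set $\Lambda \subseteq K$ whose absolute values are dense in $(0,\infty)$, and let $W$ consist of all $\lambda x$ with $\lambda \in \Lambda$ and $x \in \bigcup_t X_t$.

  We have $\sup_{x \in X_t}|f(x)|/\|x\| \ge t\|f\|$. Taking $t>r/r'$, we find $x$ with $|f(x)|/\|x\|>(r/r')\|f\|$. Now choose $\lambda \in \Lambda$ with $\|\lambda x\|$ slightly less than $r'$.
\end{proof}

\begin{thm} \label{test}
  Suppose either that $\mu=\cc$, or that $\mu=\aleph_1$ and $\omega^\omega$ has a non-meagre subset of cardinality $\aleph_1$. Then there is a closed subspace $Y$ with
  \[
    c_0 \subseteq Y \subseteq (c_0)^{\lor}, \qquad \Dim Y \le \mu,
  \]
  in which $c_0$ is not complemented. In particular, $c_0(\mu)$ does not satisfy $(\mathrm{C})$.
\end{thm}
\begin{proof}
  In both cases, there is a non-meagre $G \subseteq \omega^\omega$ with $\# G \le \mu$. Also, every set $X$ with $\# X \le \mu$ has a family $\mathcal{C}(X)$ of at most $\mu$ countable subsets such that each countable subset of $X$ is contained in one of them. Put $r_n = 1+2^{-n}$.

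  Let $C \subseteq (c_0)^{\lor}$ be countable. Apply Lemma \ref{rich} to the closure of $[C]$, and add $0$ to the resulting set $W$. For each $n$, list $W \cap B(0,r_n)$ as $(w_{n,i})_{i \in \omega}$, allowing repetitions. For $\sigma \in \omega^{<\omega}$ of length $|\sigma|$, put
  \[
    s_\sigma := \sum_{n<|\sigma|} w_{n,\sigma(n)}.
  \]
  For $g \in G$, the balls $B(s_{g|n},r_n)$ decrease with $n$. Choose a point $y_{C,g} \in (c_0)^{\lor}$ in their intersection.

  We define increasing sets $X_\xi$, $\xi<\omega_1$, of cardinality at most $\mu$. Let $X_0$ be the set of unit vectors of $c_0$, take unions at limit ordinals, and put
  \[
    X_{\xi+1} := X_\xi \cup \{y_{C,g} : C \in \mathcal{C}(X_\xi),\ g \in G\}.
  \]
  Let $Y$ be the closed span of $\bigcup_\xi X_\xi$.

  Suppose that there is a bounded projection of $Y$ onto $c_0$, and let $f_0,f_1,\dots$ be its coordinate functionals. Then $\|f_k\| \ge 1$, and $f_k(y) \to 0$ for every $y \in Y$. Countably many vectors suffice to compute all the norms $\|f_k\|$. Hence there are $\xi$ and $C \in \mathcal{C}(X_\xi)$ such that each $f_k$ has norm $\|f_k\|$ on $[C]$. Using the vectors $s_\sigma$ attached to this $C$, put
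  \[
    U_m := \{\sigma : |f_k(s_\sigma)|>r_{|\sigma|}\|f_k\| \text{ for some } k \ge m\}.
  \]
  Each $U_m$ is cofinal. Indeed, given $\sigma$ of length $n$, choose $k \ge m$ with $|f_k(s_\sigma)| \le 1$, and then choose $i$ with $|f_k(w_{n,i})|>r_{n+1}\|f_k\|$. Appending $i$ to $\sigma$ gives an element of $U_m$.

  Let $g \in G$ meet every $U_m$, and put $y=y_{C,g}$. For each $m$, there are $k \ge m$ and $n$ with
  \[
    |f_k(y-s_{g|n})| \le r_n\|f_k\| < |f_k(s_{g|n})|,
  \]
  and so $|f_k(y)|>1$. This contradicts $f_k(y) \to 0$. The last assertion follows from Lemmas \ref{quot} and \ref{her}.
\end{proof}

\begin{cor} \label{small}
  Let $\mu$ be as in Theorem \ref{test}, and let $E$ satisfy $(\mathrm{C})$. Then every $t$-orthogonal subset of a quotient of $E$ has cardinality less than $\mu$.
\end{cor}
\begin{proof}
  Otherwise $c_0(\mu)$ would satisfy (C), by Lemma \ref{her}.
\end{proof}

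\begin{thm} \label{bound}
  If $E$ satisfies $(\mathrm{C})$, then $\Dim E \le \cc$. If moreover $\cc$ has cofinality greater than $\aleph_1$, then $\Dim E<\cc$.
\end{thm}
\begin{proof}
  Define closed subspaces $D_\xi$, $\xi \le \omega_1$, as follows. Put $D_0=\{0\}$, obtain $D_{\xi+1}$ from $D_\xi$ by Lemma \ref{imm}, and take closures of unions at limit ordinals. If some $v$ lay outside $D_{\omega_1}$, then $(d(v,D_\xi))_{\xi<\omega_1}$ would be a strictly decreasing uncountable sequence of real numbers, which is impossible. Thus $E=D_{\omega_1}$. By Corollary \ref{small}, each of the $\aleph_1$ successor steps adds fewer than $\cc$ generators.
\end{proof}

\section{$t$-orthogonal bases} \label{base}

In this section, $K$ is arbitrary unless stated otherwise. Let $E$ be a Banach space with $\Dim E \le \kappa$. Well-order a set with dense span in order type at most $\kappa$, and delete each vector which lies in the closed span of its predecessors. This leaves a triangular family $(x_\alpha)_{\alpha<\mu}$ with dense span and $\mu \le \kappa$. For $\alpha<\mu$ and $n \in \omega$, choose
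\[
  z_{\alpha,n} \in x_\alpha+V_\alpha \quad \text{with} \quad \|z_{\alpha,n}\| \le \exp(2^{-n})\,\|x_\alpha\|_\alpha.
\]
We shall obtain a base by selecting one $n$ for each $\alpha$.

\begin{dfn}
  A frame is a function $p : F \to \omega$, where $F \subseteq \mu$ is finite, such that $z^p_\alpha := z_{\alpha,p(\alpha)}$ belongs to $V_F$ for every $\alpha \in F$. For a frame $p$, we put
  \begin{align*}
    \ell(p) &:= \sum_{\alpha \in F} 2^{-p(\alpha)}, \\
    c(p) &:= \inf\{\ell(p') : p' \text{ is a frame with domain } F\}, \\
    o(p) &:= \inf\{a \ge 0 : \{z^p_\alpha : \alpha \in F\} \text{ is } e^{-a}\text{-orthogonal}\}.
  \end{align*}
\end{dfn}

The vectors $z^p_\alpha$ form a basis of $V_F$. For the empty frame, all three numbers are $0$.

\begin{lem} \label{loss}
  For every frame $p$, we have $o(p) \le \ell(p)$.
\end{lem}
\begin{proof}
  Let $v=\sum \lambda_\alpha z^p_\alpha$, and let $\beta$ be the largest index in the sum. Then $\|\lambda_\beta x_\beta\|_\beta=\|v\|_\beta \le \|v\|$. So both $\lambda_\beta z^p_\beta$ and $v-\lambda_\beta z^p_\beta$ have norm at most $\exp(2^{-p(\beta)})\|v\|$. Repeat the argument with $v-\lambda_\beta z^p_\beta$.
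\end{proof}

\begin{lem} \label{close}
  For every finite $H \subseteq \mu$ and every $\eta>0$, there is a frame $r$ with $H \subseteq \dom r$ and $\ell(r)<\eta$.
\end{lem}
\begin{proof}
  Start with $F_0=H$. At step $k$, let $\alpha_k$ be the largest element of $F_k$ at which $r$ has not yet been defined. Choose $r(\alpha_k)$ with $2^{-r(\alpha_k)}<2^{-k-1}\eta$. Obtain $F_{k+1}$ by adding to $F_k$ the finitely many indices which occur in $z_{\alpha_k,r(\alpha_k)}$. These indices are at most $\alpha_k$. Hence $\alpha_0>\alpha_1>\cdots$, and the process stops after finitely many steps.
\end{proof}

The next lemma lets us combine two frames. The point is that $o(p_1)$ and $o(p_2)$ enter through their maximum and not through their sum.

\begin{lem} \label{amal}
  Let $p_1,p_2$ be frames which agree on the intersection of their domains. Let $H \subseteq \mu$ be finite and $\eta>0$. Then there is a frame $q \supseteq p_1 \cup p_2$ such that $H \subseteq \dom q$, $c(q)<\eta$ and
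  \[
    o(q) \le \max\{o(p_1),o(p_2)\}+c(p_1)+c(p_2)+\eta.
  \]
\end{lem}
\begin{proof}
  Put $F_i=\dom p_i$. Choose a frame $p_i'$ with domain $F_i$ and $\ell(p_i')<c(p_i)+\eta/3$. By Lemma \ref{close}, choose a frame $r$ with domain $F \supseteq H \cup F_1 \cup F_2$ and $\ell(r)<\eta/3$.

  Let $q$ be equal to $p_i$ on $F_i$, and to $r$ on the rest of $F$. Let $q'$ be equal to $p_1'$ on $F_1$, to $p_2'$ on $F_2 \setminus F_1$, and to $r$ on the rest of $F$. Both are frames with domain $F$, and
  \[
    c(q) \le \ell(r)<\eta, \qquad \ell(q') \le c(p_1)+c(p_2)+\eta.
  \]

  Let $v \in V_F$, and write $v=\sum_{\alpha \in F}\lambda_\alpha z^{q'}_\alpha$. By Lemma \ref{loss}, each term has norm at most $e^{\ell(q')}\|v\|$. If $\alpha \notin F_1 \cup F_2$, the term is a multiple of $z^q_\alpha$. Otherwise it lies in $V_{F_i}$ for some $i$. It is then a sum of multiples of the vectors $z^{p_i}_\beta=z^q_\beta$, $\beta \in F_i$, each of norm at most $e^{o(p_i)+\ell(q')}\|v\|$. Collecting the multiples of each $z^q_\beta$ and using the strong triangle inequality, we obtain $o(q) \le \max_i o(p_i)+\ell(q')$.
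\end{proof}

\begin{thm} \label{free}
  Assume $\MA(\kappa)$. Then every Banach space $E$ with $\Dim E \le \kappa$ has a $t$-orthogonal base for every $t \in (0,1)$.
\end{thm}
\begin{proof}
  Write $t=e^{-\varepsilon}$. Let $P$ be the set of frames $p$ with $o(p)+c(p)<\varepsilon$, ordered by extension. Apply Lemma \ref{amal} with $p_2=\emptyset$ and small $\eta$. We see that, for each $\alpha<\mu$, every element of $P$ has an extension $q \in P$ with $\alpha \in \dom q$ and $o(q)+2c(q)<\varepsilon$.

  We show that $P$ is ccc. Let uncountably many elements of $P$ be given. After extending them and passing to an uncountable subfamily, we may assume that there are rational numbers $a,b$ with $a+2b<\varepsilon$ such that all of them satisfy $o(p)<a$ and $c(p)<b$. By the $\Delta$-system lemma, two of them agree on the intersection of their domains. Lemma \ref{amal} gives a common extension $q$ with
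  \[
    o(q)+c(q) \le a+2b+2\eta,
  \]
  and $q \in P$ if $\eta$ is small enough.

  By $\MA(\kappa)$, some filter in $P$ has as its union a function $n : \mu \to \omega$. Every finite subset of $\mu$ lies in the domain of one member of the filter. Therefore $\{z_{\alpha,n(\alpha)} : \alpha<\mu\}$ is $t$-orthogonal and spans $V_\mu$.
\end{proof}

\begin{cor} \label{proj}
  Assume $\MA(\kappa)$, and let $E$ be a Banach space with $\Dim E \le \kappa$. For every closed subspace $D$ and every $\varepsilon>0$, there is a projection of $E$ onto $D$ of norm at most $1+\varepsilon$.
\end{cor}
\begin{proof}
  Let $\pi : E \to E/D$ be the quotient map, and let $(u_i)$ be a $t$-orthogonal base of $E/D$. Choose $v_i \in E$ with $\pi(v_i)=u_i$ and $\|v_i\| \le t^{-1}\|u_i\|$. Then $u_i \mapsto v_i$ extends to an operator $S : E/D \to E$ with $\pi S=\mathrm{id}$ and $\|S\| \le t^{-2}$. The operator $\mathrm{id}-S\pi$ is a projection onto $D$ of norm at most $t^{-2}$.
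\end{proof}

Combining Theorem \ref{bound} with Corollary \ref{proj}, we obtain the first half of our answer to Problem \ref{prob1}.

\begin{thm} \label{machar}
  Assume $\MA$ and $\cc>\aleph_1$, and let $K$ be densely valued. Then a Banach space $E$ over $K$ satisfies $(\mathrm{C})$ if and only if $\Dim E<\cc$. In particular, $c_0(\omega_1)$ satisfies $(\mathrm{C})$ and is not of countable type.
\end{thm}

\section{Finite-dimensional subspaces} \label{fin}

Fix a triangular family $(x_\alpha)_{\alpha<\omega_1}$. We study how a finite-dimensional space $V_s$ is situated relative to an initial space $V_\delta$.

\begin{lem} \label{approx}
  Let $\delta<\omega_1$, let $s \subseteq \omega_1 \setminus \delta$ be finite, and let $c>1$. Then there is a finite $R \subseteq \delta$ such that each $v \in V_s$ has some $u \in V_R$ with $\|v-u\| \le c\|v\|_\delta$.
\end{lem}
\begin{proof}
  Take $t \in (1/c,1)$ and a $t$-orthogonal base $v_1,\dots,v_n$ of the normed space $(V_s,\|\cdot\|_\delta)$. Choose $u_i \in V_\delta$ with $\|v_i-u_i\| \le ct\|v_i\|_\delta$, and choose $R$ with $u_1,\dots,u_n \in V_R$. For $v=\sum \lambda_i v_i$, put $u=\sum \lambda_i u_i$.
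\end{proof}

\begin{dfn}
  The family $(x_\alpha)_{\alpha<\omega_1}$ is tame if, for each $\alpha<\omega_1$, there is a countable ordinal $\alpha^+>\alpha$ such that
  \[
    \|v\|_{\alpha^+}<\|v\|_\alpha \quad \text{for all } v \in V_{\omega_1} \setminus V_\alpha.
  \]
\end{dfn}

In other words, $V_{\omega_1}/V_\alpha$ is an immediate extension of $V_{\alpha^+}/V_\alpha$, so it lies in the spherical completion of a space of countable type.

\begin{rem}
  A strict inequality between seminorms need not be uniform, even in dimension $2$. Suppose that $K$ is not spherically complete, and let $x \in K^{\lor} \setminus K$. On the space $[1,x]$ studied in \cite[Section 2]{ish}, the seminorm $\lambda+\lambda' x \mapsto |\lambda'|\,d(x,K)$ is strictly less than the norm at every non-zero vector. However, the supremum of the ratios is $1$.
\end{rem}

Uniformity is restored when the number of strict steps reaches the dimension.

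\begin{lem} \label{gain}
  Let $M$ be an $n$-dimensional vector space over $K$, and let $N_0 \ge N_1 \ge \cdots \ge N_n$ be seminorms on $M$. Suppose that $N_0$ is a norm and that $N_{k+1}(v)<N_k(v)$ whenever $k<n$ and $N_k(v)>0$. Then $N_n \le \theta N_0$ for some $\theta \in (0,1)$.
\end{lem}
\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial. Let $H$ be a hyperplane of $M$. By the induction hypothesis, $N_{n-1} \le \theta_0N_0$ on $H$ for some $\theta_0 \in (0,1)$.

  Fix $x \notin H$, and put $d=\inf\{N_0(v) : v \in x+H\}$. Since $K$ is complete, $d>0$. Choose $u \in x+H$ with
  \[
    \theta_1 := \theta_0N_0(u)/d<1,
  \]
  and note that $\theta_0 \le \theta_1$. Choose $\theta_2<1$ with $N_n(u) \le \theta_2N_{n-1}(u)$.

  Let $v \in x+H$. Since $v-u \in H$ and $N_0(v) \ge d$, we have
  \[
    N_{n-1}(v-u) \le \theta_0\max\{N_0(v),N_0(u)\} \le \theta_1N_0(v).
  \]
  It follows that $N_{n-1}(u) \le N_0(v)$. Therefore
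  \[
    N_n(v) \le \max\{N_n(v-u),N_n(u)\} \le \max\{\theta_1,\theta_2\}\,N_0(v).
  \]
  Every vector of $M$ lies in $H$ or is a multiple of such a $v$.
\end{proof}

We now replace vectors by better approximations than $V_\delta$ can offer. As in \cite[Theorem 4.4 and Lemma 4.7]{ish}, such a replacement does not change the norm.

\begin{thm} \label{position}
  Suppose that $K$ is separable and $(x_\alpha)_{\alpha<\omega_1}$ is tame. For each $\delta<\omega_1$, there is a countable family $\mathcal{W}_\delta$ of finite-dimensional subspaces of $V_{\omega_1}$ with the following property. For every finite $s \subseteq \omega_1 \setminus \delta$, there are $W \in \mathcal{W}_\delta$ and a linear surjection $T : V_s \to W$ such that
  \[
    \|u+v\|=\|u+Tv\| \quad (u \in V_\delta,\ v \in V_s).
  \]
\end{thm}
\begin{proof}
  Put $\delta_0=\delta$, $\delta_{k+1}=\delta_k^+$ and $\delta^*=\sup_k\delta_k$. Since $K$ is separable, $V_{\delta^*}$ has a countable dense subset $Z$. Let $\mathcal{W}_\delta$ consist of the spans of the finite subsets of $Z$.

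  Let $s$ be given. Applying Lemma \ref{gain} to the seminorms $\|\cdot\|_{\delta_k}$ on $V_s$, we find $\theta<1$ with
  \[
    \|v\|_{\delta^*} \le \theta\|v\|_\delta \quad (v \in V_s).
  \]
  Take $t \in (\theta,1)$ and a $t$-orthogonal base $v_1,\dots,v_n$ of $(V_s,\|\cdot\|_\delta)$. Choose $y_i \in Z$ with $\|v_i-y_i\|<t\|v_i\|_\delta$. Put $Tv_i=y_i$ and $W=[y_1,\dots,y_n]$. For $v=\sum \lambda_iv_i \neq 0$ and $u \in V_\delta$, we have
  \[
    \|v-Tv\|<t\max_i\|\lambda_iv_i\|_\delta \le \|v\|_\delta \le \|u+v\|.
  \]
  Hence $\|u+Tv\|=\|u+v\|$.
\end{proof}

\section{Uncountable $t$-orthogonal sets} \label{unc}

In this section, $K$ is \textbf{separable}, and $(x_\alpha)_{\alpha<\omega_1}$ is a family with
\begin{equation} \label{normal}
  \|x_\alpha\| \le 1, \qquad \|x_\alpha\|_\alpha>\tfrac12.
\end{equation}
For a finite set $s \subseteq \omega_1$, put
\[
  \tau(s) := \min_{\alpha \in s} d\bigl(x_\alpha,\ V_\alpha+V_{s \setminus \{\alpha\}}\bigr),
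\]
with $\tau(\emptyset)=1$. Let $Q$ be the set of all $s$ with $\tau(s)>\frac12$, ordered so that larger sets are stronger conditions.

The poset $Q$ contains all singletons and is closed under taking subsets. So $s,s' \in Q$ are compatible if and only if $s \cup s' \in Q$. For $s \in Q$, the set $\{x_\alpha : \alpha \in s\}$ is $\frac12$-orthogonal.

\begin{lem} \label{ccc}
  The poset $Q$ is ccc.
\end{lem}
\begin{proof}
  Let $(s_i)_{i<\omega_1}$ be a family in $Q$. For each limit ordinal $i>0$, choose rational numbers $\tau_i<\tau(s_i)$ and $c_i>1$ with $\tau_i/c_i>\frac12$. Note that $c_i<2$. Apply Lemma \ref{approx} to $i$, $s_i \setminus i$ and $c_i$, and enlarge the resulting finite set $R_i \subseteq i$ so that it contains $s_i \cap i$.

  By the pressing-down lemma, there is an uncountable set $I$ on which $\tau_i$, $c_i$, $R_i$ and $s_i \cap i$ have constant values $\tau$, $c$, $R$ and $r$. We may also assume that $s_i \subseteq j$ whenever $i<j$ are in $I$.

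  Let $i \in I$ and $\alpha \in r$. Consider the functional on $V_\alpha+V_{s_i}$ which takes the value $1$ at $x_\alpha$ and vanishes on $V_\alpha+V_{s_i \setminus \{\alpha\}}$. Its norm is less than $1/\tau$. By Theorem \ref{count}, it extends to a functional $f_{i,\alpha}$ on $V_\alpha+V_{R \cup s_i}$ of norm at most $1/\tau$. The dual space of $V_R$ is separable, so there are $i<j$ in $I$ with
  \[
    |f_{i,\alpha}(u)-f_{j,\alpha}(u)| \le \tfrac12\|u\| \quad (\alpha \in r,\ u \in V_R).
  \]

  We claim that $\tau(s_i \cup s_j) \ge \tau/c$, which will finish the proof. Let $\alpha \in s_i \cup s_j$ and
  \[
    w \in x_\alpha+V_\alpha+V_{(s_i \cup s_j) \setminus \{\alpha\}}.
  \]
  If $\alpha \in s_j \setminus r$, then $s_i \subseteq \alpha$, and so $\|w\| \ge \tau$.

  Now suppose $\alpha \in s_i$. Write $w=w_0+v$ with
  \[
    w_0 \in x_\alpha+V_\alpha+V_{s_i \setminus \{\alpha\}}, \qquad v \in V_{s_j \setminus r}.
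  \]
  Since $w_0 \in V_j$, we have $\|v\|_j \le \|w\|$. Thus there is $u \in V_R$ with $\|v-u\| \le c\|w\|$, and then also $\|w_0+u\| \le c\|w\|$. If $\alpha \in s_i \setminus r$, then $u \in V_\alpha$, and we get $\tau \le \|w_0+u\| \le c\|w\|$.

  It remains to treat $\alpha \in r$. Write $v=\sum \lambda_\beta x_\beta$ with $\beta \in s_j \setminus r$. Then $\tau|\lambda_\beta| \le \|v\|_\beta \le \|v\|_j \le \|w\|$. Hence $\|v\| \le 2\|w\|$, and so $\|u\| \le 2\|w\|$. Since $f_{i,\alpha}(w_0)=1$ and $f_{j,\alpha}(v)=0$, we have
  \[
    1=f_{i,\alpha}(w_0+u)-\bigl(f_{i,\alpha}(u)-f_{j,\alpha}(u)\bigr)-f_{j,\alpha}(u-v).
  \]
  Each of the three terms on the right has absolute value at most $c\|w\|/\tau$. Therefore $\|w\| \ge \tau/c$.
\end{proof}

\begin{dfn}
  Let $P$ be a poset. The trace of $p \in P$ on a set $A \subseteq P$ is the set of elements of $A$ compatible with $p$. We say that $P$ has countable traces if, on each countable $A \subseteq P$, only countably many distinct traces occur.
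\end{dfn}

\begin{lem} \label{trace}
  If $(x_\alpha)_{\alpha<\omega_1}$ is tame, then $Q$ has countable traces.
\end{lem}
\begin{proof}
  It is enough to consider $A=\{a \in Q : a \subseteq \delta\}$ for $\delta<\omega_1$. Let $s \in Q$. Put $s_0=s \cap \delta$, and choose $W \in \mathcal{W}_\delta$ for $s \setminus \delta$ as in Theorem \ref{position}.

  Let $a \in A$. For $\alpha \in s \setminus \delta$, we have $a \subseteq \alpha$, so the distance at $\alpha$ in the definition of $\tau(a \cup s)$ is the same as in that of $\tau(s)$. For $\alpha \in a \cup s_0$, Theorem \ref{position} shows that this distance equals
  \[
    d\bigl(x_\alpha,\ V_\alpha+V_{(a \cup s_0) \setminus \{\alpha\}}+W\bigr).
  \]
  Hence the trace of $s$ on $A$ is determined by the pair $(s_0,W)$. There are only countably many such pairs.
\end{proof}

\begin{thm} \label{orth}
  Assume the following axiom.
  \begin{itemize}
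    \item[$(\mathrm{T})$] If $P$ is a ccc poset with countable traces and $\# P \le \aleph_1$, then for any $\aleph_1$ dense subsets of $P$, some filter meets all of them.
  \end{itemize}
  Then every tame family satisfying \eqref{normal} has an uncountable $\frac12$-orthogonal subfamily.
\end{thm}
\begin{proof}
  We first find $s_* \in Q$ such that, for every $\gamma<\omega_1$, the set $\mathcal{D}_\gamma=\{s \in Q : s \not\subseteq \gamma\}$ is dense below $s_*$. Suppose that there is none. Then each $\{\alpha\}$ has an extension $s_\alpha$ all of whose extensions are contained in a single countable ordinal $\gamma_\alpha$. If $\beta \ge \gamma_\alpha$, then $s_\alpha$ and $s_\beta$ are incompatible. This produces an uncountable antichain, contrary to Lemma \ref{ccc}.

  The poset $\{s \in Q : s \supseteq s_*\}$ has the same compatibility relation as $Q$. It is therefore ccc, and it has countable traces by Lemma \ref{trace}. By (T), it has a filter meeting every $\mathcal{D}_\gamma$. The union of this filter is an uncountable set all of whose finite subsets belong to $Q$.
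\end{proof}

\section{Independence} \label{ind}

It remains to see that (T) is compatible with the hypothesis of Theorem \ref{test} for $\mu=\aleph_1$. We use the notion of a good poset from \cite{js} (see also \cite[Chapter 6]{bj}), and we give the proofs in the special case that we need.

\begin{dfn}
  A poset $P$ is good if, for every $P$-name $\dot U$ for a cofinal subset of $\omega^{<\omega}$, there are countably many cofinal sets such that every $g \in \omega^\omega$ meeting all of them is forced by $P$ to meet $\dot U$.
\end{dfn}

\begin{lem} \label{good1}
  A ccc poset $P$ with countable traces is good.
\end{lem}
\begin{proof}
  For each $\sigma \in \omega^{<\omega}$, choose a maximal antichain $A_\sigma$ and sequences $\rho_{\sigma,a} \supseteq \sigma$, $a \in A_\sigma$, such that $a$ forces $\rho_{\sigma,a} \in \dot U$. For $p \in P$, put
  \[
    U_p := \{\rho_{\sigma,a} : \sigma \in \omega^{<\omega},\ a \in A_\sigma \text{ is compatible with } p\}.
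  \]
  This set is cofinal, and it depends only on the trace of $p$ on the countable set $\bigcup_\sigma A_\sigma$. So there are only countably many sets $U_p$. If $g$ meets $U_p$, then some extension of $p$ forces that $g$ meets $\dot U$. Hence, if $g$ meets all of them, it is forced to meet $\dot U$.
\end{proof}

\begin{lem}[cf. {\cite{js}}] \label{good2}
  A finite support iteration of good ccc posets is good.
\end{lem}
\begin{proof}
  We prove by induction that each initial part $P_\alpha$ of the iteration is good. Let $\dot U$ be a $P_\alpha$-name for a cofinal set.

  Suppose $\alpha=\beta+1$. The goodness of the last iterand gives $P_\beta$-names $\dot U_n$ for cofinal sets such that every $g$ forced to meet all $\dot U_n$ is forced to meet $\dot U$. Apply the induction hypothesis to each $\dot U_n$.

  If $\alpha$ has uncountable cofinality, then by the ccc, $\dot U$ is equivalent to a $P_\beta$-name for some $\beta<\alpha$.

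  Finally, let $\alpha=\sup_n\alpha_n$ with $\alpha_n<\alpha$. Let $\dot U_n$ be a $P_{\alpha_n}$-name for the set of all $\rho$ such that some $r \in P_\alpha$, with $r|\alpha_n$ in the generic filter, forces $\rho \in \dot U$. This set is forced to be cofinal. By the induction hypothesis, it suffices to show that every $g$ forced to meet all $\dot U_n$ is forced to meet $\dot U$.

  Let $p \in P_\alpha$. Since supports are finite, $p \in P_{\alpha_n}$ for some $n$. There are an extension $p' \in P_{\alpha_n}$ of $p$, a condition $r \in P_\alpha$ and $k \in \omega$ such that $p'$ extends $r|\alpha_n$ and $r$ forces $g|k \in \dot U$. Then $p'$ and $r$ have a common extension. This extension of $p$ forces that $g$ meets $\dot U$.
\end{proof}

\begin{prop} \label{model}
  It is consistent that $(\mathrm{T})$ holds and $\omega^\omega$ has a non-meagre subset of cardinality $\aleph_1$.
\end{prop}
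\begin{proof}
  Start with a model of GCH, and carry out a finite support iteration of length $\omega_2$. Use the usual bookkeeping for Martin's axiom \cite[Chapter VIII]{kun}, so that every partial order on a subset of $\omega_1$ in an intermediate model is considered at cofinally many stages. When a poset is considered, force with it if it is ccc and has countable traces at that stage, and force trivially otherwise. The iteration is ccc.

  In the final model, let $P$ and $\aleph_1$ dense sets be given as in (T). We may assume that the underlying set of $P$ is contained in $\omega_1$. Then all these objects belong to an intermediate model. In every intermediate model containing it, $P$ is ccc and has countable traces, because an uncountable antichain or an uncountable family of traces would remain uncountable in the final model. So we have forced with $P$ at a stage at which the dense sets were already present. This proves (T).

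  By Lemmas \ref{good1} and \ref{good2}, the whole iteration is good. Hence, for any countably many cofinal sets in the final model, some $g$ in the ground model meets all of them. Thus the $\aleph_1$ elements of $\omega^\omega$ from the ground model form a non-meagre set.
\end{proof}

\begin{thm} \label{positive}
  Assume $(\mathrm{T})$ and that $\omega^\omega$ has a non-meagre subset of cardinality $\aleph_1$. Let $K$ be separable and densely valued. Then a Banach space over $K$ satisfies $(\mathrm{C})$ if and only if it is of countable type.
\end{thm}
\begin{proof}
  Suppose that $E$ satisfies (C) and is not of countable type. We choose $(x_\alpha)_{\alpha<\omega_1}$ satisfying \eqref{normal} by recursion. At stage $\alpha$, the closure $\overline{V_\alpha}$ is a proper subspace of $E$. Since $K$ is densely valued, $E/\overline{V_\alpha}$ has an element of norm in $(\frac12,1)$, and we lift it to a vector $x_\alpha$ of norm at most $1$. By Lemma \ref{her}, we may replace $E$ by the closed span of this family. Then $E=\bigcup_{\alpha<\omega_1}\overline{V_\alpha}$.

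  Let $\alpha<\omega_1$. By Corollary \ref{small} with $\mu=\aleph_1$, a maximal orthogonal subset of $E/\overline{V_\alpha}$ is countable. It therefore has representatives in $\overline{V_{\alpha^+}}$ for some countable $\alpha^+>\alpha$. By Lemma \ref{imm}, the family is tame.

  By Theorem \ref{orth}, $E$ now contains an uncountable $\frac12$-orthogonal set. This contradicts Corollary \ref{small}. The converse holds in ZFC, by Theorem \ref{count} and the proof of Corollary \ref{proj}.
\end{proof}

Theorem \ref{machar}, Proposition \ref{model} and Theorem \ref{positive} give our answer to Problem \ref{prob1}.

\begin{thm} \label{main}
  Each of the following statements is consistent with $\mathrm{ZFC}$. \\
  $(1)$ Over every densely valued field, there is a Banach space, not of countable type, in which every closed subspace is complemented. \\
  $(2)$ Over every separable densely valued field, each Banach space in which every closed subspace is complemented is of countable type. \par
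  In particular, Problem \ref{prob1} for $K=\mathbb{C}_p$ is independent of $\mathrm{ZFC}$.
\end{thm}

Separability was used in Theorem \ref{position} and Lemma \ref{ccc}, and we do not know how to remove it. Also, the continuum hypothesis fails in both of our models. The following questions are left open.

\begin{prob}
  Is it consistent that Problem \ref{prob1} has a positive answer for non-separable fields as well?
\end{prob}

\begin{prob}
  Does the continuum hypothesis decide Problem \ref{prob1}?
\end{prob}

\section{Appendix} \label{appe}

The table lists what has been proved about the condition (C) for a Banach space $E$ over a densely valued field $K$. Here (N) stands for the existence of a non-meagre subset of $\omega^\omega$ of cardinality $\aleph_1$, which follows from the continuum hypothesis.

\begin{table}[htbp]
  \centering
  \caption{The condition (C) over a densely valued field}
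  \begin{tabular}{|c||c|c|c|}
    \hline
    Hypothesis & $K$ & Conclusion & Theorem \\ \hline \hline
    ZFC & arbitrary & $(\mathrm{C}) \Rightarrow \Dim E \le \cc$ & \ref{bound} \\ \hline
    $\MA$ and $\cc>\aleph_1$ & arbitrary & $(\mathrm{C}) \Leftrightarrow \Dim E<\cc$ & \ref{machar} \\ \hline
    (N) & arbitrary & $c_0(\omega_1)$ fails (C) & \ref{test} \\ \hline
    (N) and (T) & separable & $(\mathrm{C}) \Leftrightarrow \Dim E \le \aleph_0$ & \ref{positive} \\ \hline
  \end{tabular}
\end{table}

\end{document}
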